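\documentclass[11pt]{article}
\usepackage[a4paper,margin=1.02in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\numberwithin{equation}{section}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb F}
\newcommand{\sys}{\operatorname{sys}}

\title{The Systole of Projective Geometry over $\F_2$,\\ and Its Growth over $\F_q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The subspaces of $\F_q^{2d}$ form a chain complex over any field of characteristic dividing $q+1$, with homology only in degree $d$. Tessler and Tzalik conjectured that the least support of a cycle which is not a boundary is $\prod_{i=0}^{d-1}(1+q^i)$. We prove this for $q=2$ in every dimension, and show that all extremal cycles come from hyperbolic quadrics. For every $q$, we show that the least support is $q^{d^2/2+O(d)}$. The earlier lower bound was of order $q^d$.

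We also reduce the conjecture for a given $q$, in all dimensions at once, to a finite statement about lines in $\F_q^4$. We verify that statement for $q=2$ and leave it open for $q\ge3$.
\end{abstract}

\section{Introduction}

How small can a nonzero vector in the kernel of an inclusion matrix be? Frankl and Pach answered this for subsets \cite{FP}. For subspaces and real coefficients the question was studied by Cho \cite{Cho98,Cho99}, by Krotov, Mogilnykh and Potapov \cite{KMP}, and by Krotov \cite{Krotov}. The minimum for $d$-spaces against $(d-1)$-spaces of $\F_q^{2d}$ is
\[
 s_d:=\prod_{i=0}^{d-1}(1+q^i),
\]
the number of generators (maximal totally singular subspaces) of a hyperbolic quadric. The proof in \cite{KMP} starts from a coefficient of largest absolute value, so it does not apply in positive characteristic.

Over a field $K$ with $(q+1)1_K=0$, the map $\partial$ that sends a subspace to the sum of its hyperplanes squares to zero. Mnukhin and Siemons computed the homology of this complex \cite{MS}, and Siemons and Smith studied it as a representation \cite{SS}. It is nonzero only in degree $d$ of a space of dimension $2d$. The \emph{systole} $\sys_d=\sys_d(\F_q^{2d};K)$ is the least support size of a $d$-cycle that is not a boundary.

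Put $[a]_q=1+q+\cdots+q^{a-1}$. Tessler and Tzalik \cite{TT} proved that for $d\ge3$ the shortest nonzero cycles have support $[d+1]_q$, a value attained by boundaries. They conjectured that $\sys_d=s_d$, with the quadric cycle from the work of James \cite{James} as a minimizer \cite[Conjecture 1.3]{TT}. Their theorem gives the conjectured lower bound for $d\le2$. For $d\ge3$ it gives $\sys_d\ge[d+1]_q$, and we know of no better bound in the literature. The conjectured value has order $q^{\binom d2}$, so a proof must distinguish nontrivial cycles from boundaries that are far shorter.

\subsection{Our results}

For a hyperbolic quadric $Q$ in $\F_q^{2d}$, let $\alpha_Q$ be the sum of the generators in one of its two families minus the sum of those in the other. Our main result settles the conjecture over $\F_2$.

\begin{theorem}[Systole over $\F_2$]\label{thm:binary}
Let $K$ have characteristic $3$, and let $d\ge1$. Then
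\[
 \sys_d(\F_2^{2d};K)=\prod_{i=0}^{d-1}(1+2^i).
\]
A cycle that is not a boundary attains this value if and only if it is a nonzero multiple of some $\alpha_Q$.
\end{theorem}

For every $q$, the conjecture gives the correct rate of growth.

\begin{theorem}[Growth of the systole]\label{thm:growth}
For every prime power $q$, every field $K$ with $(q+1)1_K=0$, and every $d\ge1$,
\[
 2^d\,q^{\binom d2-3d}\le\sys_d(\F_q^{2d};K)\le s_d<5\,q^{\binom d2}.
\]
\end{theorem}

These theorems describe the distance of the quantum CSS code with check matrices $\partial_d$ and $\partial_{d+1}^{\mathsf T}$. Its length $N$ is the number of $d$-spaces, its checks have weight $[d+1]_q$, and both of its distances equal $\sys_d$ by \cite[Lemma 3.6]{TT}. It encodes $\prod_{i=1}^d(q^{2i-1}-1)>N/9$ qudits, by the Euler characteristic. For fixed $q$, it therefore has constant rate, check weight $N^{o(1)}$ and distance $N^{1/2-o(1)}$.

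Both proofs attach to a homology class a graph on the points of projective space. An edge certifies that every representing cycle has many members through one of its two ends. We bound the fractional vertex covers of this graph by passing to the quotient by a line. Each such step is controlled by a class in a $4$-space, which leads to a finite condition $P(q,p)$ on the lines of $\F_q^4$ (Definition~\ref{def:P}).

\begin{theorem}[Reduction to dimension four]\label{thm:reduction}
Let $p$ be a prime dividing $q+1$. If $P(q,p)$ holds, then $\sys_d(\F_q^{2d};K)=s_d$ for every $d$ and every field $K$ of characteristic $p$.
\end{theorem}

\subsubsection*{Further directions}

We do not prove the exact conjecture for $q\ge3$. Condition $P(q,p)$ is a finite family of linear programs, and we do not know whether it holds for any such $q$. The first case to decide is $P(3,2)$. By Theorem~\ref{thm:reduction}, a positive answer would determine the systole of $\F_3^{2d}$ with binary coefficients for all $d$.

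\paragraph{Organization of the paper.}
Section~2 constructs the graph of a class. Section~3 finds matchings in it and proves Theorem~\ref{thm:growth}. Section~4 proves Theorem~\ref{thm:reduction} for $q\ge3$ and verifies $P(2,3)$. Section~5 proves Theorem~\ref{thm:binary}, which covers the remaining case of Theorem~\ref{thm:reduction}.

\paragraph{AI disclosure.}
This paper was written by an AI system. No proof depends on a computer calculation.

\subsection{Preliminaries}

Throughout, $\dim V=2d$ and $q=-1$ in $K$. The space $C_j(V)$ has a basis $[U]$ indexed by the $j$-spaces, and $\partial[U]$ is the sum of the hyperplanes of $U$. We write $H(V)$ for the homology in degree $d$. In particular, $H(0)=K$ and $\sys_0=s_0=1$. A \emph{cocycle} is a linear functional on $C_d(V)$ that vanishes on boundaries.

The \emph{members} of a chain $\beta$ are the subspaces in its support. Their number is $|\beta|$, and $n_\beta(x)$ counts those containing a point $x$. Points, lines and planes are subspaces of dimension $1$, $2$ and $3$. We identify a subspace with its set of points, and write $g(S)=\sum_{x\in S}g(x)$. Thus
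\begin{equation}\label{eq:count}
 n_\beta(V)=[j]_q\,|\beta|\qquad(\beta\in C_j(V)).
\end{equation}

We use three known facts.
\begin{enumerate}
\item The complex of an odd-dimensional space is exact \cite{MS}; see also \cite[Corollary 3.2]{TT}.
\item A set meeting every line of the affine plane $\F_q^2$ has at least $2q-1$ points \cite{Jamison,BS}.
\item A hyperbolic quadric in $V$ has $[d]_q(q^{d-1}+1)$ points and $s_d$ generators. Every hyperplane of a generator lies in exactly one other generator. The resulting graph on generators is connected and bipartite \cite[\S9.4]{BCN}.
\end{enumerate}

Expand the coefficients of a nontrivial cycle in a basis of $K$ over its prime field $\F_p$. Some component is a nontrivial cycle, supported inside the original support. Hence we may take $K=\F_p$ when proving lower bounds or identifying extremal supports.

\section{Contraction along a line}

Fix a line $L\le V$ and put $\overline U=(U+L)/L$. For a point $x\in L$, define linear maps $\rho$, $\pi_x$ and $\lambda$ from chains of $V$ to chains of $V/L$ by
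\[
 \rho[U]=[\overline U]\ \text{ if }U\cap L=0,\qquad
 \pi_x[U]=[\overline U]\ \text{ if }U\cap L=x,\qquad
 \lambda[U]=[\overline U]\ \text{ if }L\le U,
\]
and by zero otherwise. We write $\pi_{L,x}$ when $L$ needs to be specified. The map $\pi_x$ is a projection of the quotient link used in \cite[Lemma 2.1]{TT}.

\begin{lemma}[Commutation]\label{lem:comm}
On $C_j(V)$,
\[
 \pi_x\partial=\partial\pi_x+q^{j-2}\lambda,
 \qquad
 \rho\partial=\partial\rho+q^{j-1}\sum_{x\in L}\pi_x.
\]
\end{lemma}

\begin{proof}
The hyperplanes of $U$ containing $U\cap L$ correspond to those of $\overline U$. Every other hyperplane maps onto $\overline U$. If $L\le U$, exactly $q^{j-2}$ of these meet $L$ in a given point. If $U\cap L$ is a point, there are $q^{j-1}$ of them, all disjoint from $L$.
\end{proof}

In particular, $\pi_x-\pi_{x'}$ commutes with $\partial$.

\begin{definition}[Active pairs and lines]
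Let $h\in H(V)$ be represented by $\alpha$. For points $x,x'$ of a line $L$, let $\tau_h(x,x')\in H(V/L)$ be the class of $\pi_x\alpha-\pi_{x'}\alpha$. The pair $\{x,x'\}$ is \emph{$h$-active} if this class is nonzero. A line is \emph{$h$-active} if it contains an active pair.
\end{definition}

For every active pair and every representative $\alpha$, we have
\begin{equation}\label{eq:pair}
 n_\alpha(x)+n_\alpha(x')\ge|\pi_x\alpha-\pi_{x'}\alpha|\ge\sys_{d-1}.
\end{equation}

\begin{lemma}[Pairs on an active line]\label{lem:line}
Let $L$ be active. For every $x\in L$, the set $L\setminus x$ contains an active pair. If $q\ge3$, then $L$ contains two disjoint active pairs. If $q=2$, then on any line $\{x,x',x''\}$ we have $\tau_h(x,x')=\tau_h(x',x'')=\tau_h(x'',x)$.
\end{lemma}

\begin{proof}
Since $\tau_h(x,x')+\tau_h(x',x'')=\tau_h(x,x'')$, the vanishing of $\tau_h$ is an equivalence relation on a line. By Lemma~\ref{lem:comm}, $\sum_x\pi_x\alpha$ is a boundary. As $q+1=0$ in $K$, this gives $\sum_x\tau_h(x,x_0)=0$ for every $x_0$ on the line. The assertion for $q=2$ follows.

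This sum cannot have exactly one nonzero term. On an active line, every equivalence class therefore has at most $q-1$ points, which proves the first assertion. For $q\ge3$, remove an active pair. Either the other $q-1$ points contain an active pair, or they form a whole class. In the latter case, match two of them to the removed points.
\end{proof}

The next proof uses the character decomposition familiar from the representation theory of $\operatorname{GL}(V)$; compare \cite{James} and the branching rule of \cite{SS}.

\begin{lemma}[Detection]\label{lem:detect}
If $d\ge1$ and $h\ne0$, then every point lies on an $h$-active line.
\end{lemma}

\begin{proof}
Suppose that no line through $\ell=\langle e\rangle$ is active, and let $\alpha=\sum a_U[U]$ represent $h$. The link $\sum_{U\ge\ell}a_U[U/\ell]$ is a cycle in the odd-dimensional space $V/\ell$, so it has a filling. Lift the filling to subspaces containing $\ell$ and subtract its boundary from $\alpha$. We may thus assume that $\alpha$ lies in the subcomplex $C'$ spanned by subspaces not containing $\ell$. Then $\pi_{L,\ell}\alpha=0$, so $\pi_{L,x}\alpha$ is a boundary for every line $L\ni\ell$ and every $x\in L$.

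Extend $K$ so that there is a nontrivial additive character $\psi:\F_q\to K^\times$. The group $T=\operatorname{Hom}(V/\ell,\F_q)$ acts on $V$ by $z\mapsto z+t(z)e$. Its order is invertible in $K$, so
\[
 C'=\bigoplus_{v\in V/\ell}C'_v,
\]
where $C'_v$ is the subcomplex on which $t$ acts by $\psi(t(v))$. An orbit of basis elements consists of all lifts of one subspace $W\le V/\ell$. It contributes one dimension to $C'_v$ if $v\in W$, and nothing otherwise.

Projection identifies $C'_0$ with the exact complex of $V/\ell$. For $v\ne0$, choose a lift $\hat v$, and put
\[
 L=\langle e,\hat v\rangle,\qquad
 \Phi_v=\sum_{c\in\F_q}\psi(c)\,\pi_{L,\langle\hat v+ce\rangle}.
\]
On $C'$ this map commutes with $\partial$ and satisfies $\Phi_v t=\psi(t(v))\Phi_v$. Hence it kills every summand except $C'_v$. It sends the orbit above $W\ni v$ to nonzero multiples of $[W/\langle v\rangle]$, so it identifies $C'_v$ with the complex of $V/L$, shifted by one degree. Since $\Phi_v\alpha$ is a boundary, every component of $\alpha$ is a boundary. Thus $h=0$.
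\end{proof}

We can contract twice. Let $\Pi,\Pi'$ be distinct planes through the line $L=x+x'$, viewed as points of $V/L$. With $u=\tau_h(x,x')$ and $M=\Pi+\Pi'$, put
\[
 \tau_h(x,x';\Pi,\Pi')=\tau_u(\Pi,\Pi')\in H(V/M).
\]

\begin{lemma}[Restriction to a $4$-space]\label{lem:restrict}
If $\tau_h(x,x';\Pi,\Pi')\ne0$, then there is $h'\in H(M)$ such that $\tau_{h'}(x,x';\Pi,\Pi')\ne0$ and every $h'$-active pair is $h$-active.
\end{lemma}

\begin{proof}
Choose a cocycle $\varphi$ of $V/M$ that is nonzero on $\tau_h(x,x';\Pi,\Pi')$. Extend it by zero outside degree $d-2$, and define
\[
 r[U]=\varphi\bigl([(U+M)/M]\bigr)\,[U\cap M].
\]
The hyperplanes of $U$ containing $U\cap M$ contribute zero to $r\partial[U]$, because $\varphi\partial=0$. The others map onto $(U+M)/M$, and each hyperplane of $U\cap M$ arises from $q^{\dim(U+M)/M}$ of them. Hence $r\partial=q^{d-2}\partial r$. Let $h'$ be the class of $r\alpha$.

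Let $y\le L_1\le P\le M$ be a point, a line and a plane. The coefficient of $[P/L_1]$ in $\pi_{L_1,y}r\alpha$ is $\varphi(\pi_{M/L_1,P/L_1}\pi_{L_1,y}\alpha)$. Indeed, both are the sum of $a_U\varphi([(U+M)/M])$ over the $U$ with $U\cap L_1=y$ and $(U\cap M)+L_1=P$. Therefore
\[
 \tau_{h'}(y,y';P,P')=\varphi\bigl(\tau_h(y,y';P,P')\bigr)
\]
for all such data in $M$. A $1$-cycle of a $2$-space is a boundary exactly when its coefficients are all equal. So $\tau_{h'}(y,y')\ne0$ exactly when the left side is nonzero for some $P,P'$. Both assertions follow.
\end{proof}

The following upper bound is noted without proof in \cite{TT}.

\begin{proposition}[The quadric cycle]\label{prop:quadric}
The chain $\alpha_Q$ is a cycle and is not a boundary. Hence $\sys_d\le s_d$.
\end{proposition}

\begin{proof}
It is a cycle because adjacent generators have opposite signs. Take a nondegenerate line $L$ containing a singular point $x$, and a nonsingular point $\ell\in L$. Then $\pi_\ell\alpha_Q=0$ and $\pi_x\alpha_Q=\pm\alpha_{Q'}$, where $Q'$ is the induced quadric on $L^\perp\cong V/L$. Nontriviality follows by induction from $d=0$.
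\end{proof}

\section{Matchings and the growth of the systole}

\subsection{Two identities in dimension four}

In this subsection $\dim M=4$, and $\alpha=\sum a_U[U]$ is a $2$-cycle of $M$ with class $h$. For a point $y$ in a plane $P$, put $G(y,P)=\sum_{y\le U\le P}a_U$. The coefficient of $[P/U]$ in $\pi_{U,y}\alpha$ is $G(y,P)-a_U$.

Fix distinct points $x,x'$ on a line $L$, and distinct planes $\Pi,\Pi'$ through $L$. Put
\[
 \delta(t)=G(t,\Pi)-G(t,\Pi')\quad(t\in L),
 \qquad
 \kappa=\delta(x)-\delta(x')=\tau_h(x,x';\Pi,\Pi').
\]
A line $U$ skew to $L$ is determined by the points $y=U\cap\Pi$ and $y'=U\cap\Pi'$. Define
\[
 D_t(U)=G(y,U+t)-G(y',U+t),\qquad f(U)=D_{x'}(U)-D_x(U).
\]
Then $f(U)=\tau_h(y,y';U+x',U+x)$. In particular, $f(U)\ne0$ implies that $\{y,y'\}$ is active.

As in \cite[Lemma 2.3]{TT}, we sum along affine lines and use $q=-1$.

\begin{lemma}[Constant sums]\label{lem:sums}
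The sum of $f$ over the lines skew to $L$ through a fixed point of $(\Pi\cup\Pi')\setminus L$ is $\kappa$. So is its sum over the lines skew to $L$ in a fixed plane not containing $L$.
\end{lemma}

\begin{proof}
Put $S=\sum_Ua_U$. For $y\le U\le P$, we have
\begin{equation}\label{eq:G}
 \sum_{P'\ge U}G(y,P')=-a_U,\qquad \sum_{z\in U}G(z,P)=S-a_U.
\end{equation}
The first identity follows from the cycle equation at $y$. The second sum equals $qa_U+\sum_{U'\le P}a_{U'}$. Adding the cycle equations at all points of $P$ shows that the lines outside $P$ have total coefficient zero, which proves the second identity.

It suffices to show that each sum of $D_t$ equals $-\delta(t)$ plus a term independent of $t$.

\emph{Lines through a point.} By symmetry, let the point be $y\in\Pi\setminus L$. Group the lines $U$ by the plane $P=U+t$. This plane runs over the $q$ planes through $y+t$ other than $\Pi$. The line $U'=P\cap\Pi'$ runs over the lines of $\Pi'$ through $t$ other than $L$. By \eqref{eq:G}, one group contributes
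\[
 qG(y,P)-\bigl(S-a_{U'}-G(t,P)\bigr).
\]
The total is
\begin{align*}
 &q\bigl(-a_{y+t}-G(y,\Pi)\bigr)-qS+\bigl(G(t,\Pi')-a_L\bigr)+\bigl(-a_{y+t}-G(t,\Pi)\bigr)\\
 &\qquad=G(y,\Pi)+S-a_L-\delta(t).
\end{align*}

\emph{Lines in a plane $P_0$.} Put $t_0=P_0\cap L$, $U_1=P_0\cap\Pi$ and $U_2=P_0\cap\Pi'$. We sum over $y\in U_1\setminus t_0$ and $y'\in U_2\setminus t_0$, and claim that the result is
\[
 a_{U_1}-a_{U_2}+\delta(t_0)-\delta(t).
\]
For $t=t_0$, every plane $U+t$ is $P_0$, and \eqref{eq:G} gives $q(a_{U_2}-a_{U_1})$, as claimed. For $t\ne t_0$ and fixed $y$, the plane $U+t$ runs over the planes through $y+t$ other than $\Pi$. The terms $G(y,U+t)$ therefore add up to
\[
 \sum_{y\in U_1\setminus t_0}\bigl(-a_{y+t}-G(y,\Pi)\bigr)
 =a_L-G(t,\Pi)-S+a_{U_1}+G(t_0,\Pi).
\]
Subtracting the corresponding expression for $\Pi'$ proves the claim.
\end{proof}

\begin{lemma}[Matching]\label{lem:matching}
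If $\kappa\ne0$, there are $2q$ disjoint active pairs, each with one point in $\Pi\setminus L$ and one in $\Pi'\setminus L$.
\end{lemma}

\begin{proof}
Join $y\in\Pi\setminus L$ to $y'\in\Pi'\setminus L$ when $f(y+y')\ne0$. By K\H{o}nig's theorem, it suffices to rule out a vertex cover $C\cup C'$ with $C\subseteq\Pi\setminus L$, $C'\subseteq\Pi'\setminus L$ and $|C|+|C'|<2q$. By symmetry, assume $|C'|<q$.

Lemma~\ref{lem:sums} shows that there are no isolated vertices. If $C'$ were empty, we would have $|C|=q^2\ge2q$. Hence $|C|\le2q-2$. By the theorem of Jamison and Brouwer--Schrijver, some affine line of $\Pi\setminus L$ misses $C$. One of the $q$ affine lines of $\Pi'\setminus L$ in the same direction misses $C'$. These two lines span a plane that does not contain $L$ and on which $f$ vanishes. This contradicts Lemma~\ref{lem:sums}.
\end{proof}

\subsection{Proof of the growth theorem}

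A \emph{cover} of $h$ is a function $w\ge0$ on points such that $w(x)+w(x')\ge1$ on every $h$-active pair. Let $b_d$ be the infimum of $w(V)$ over all covers of nonzero classes. By \eqref{eq:pair}, the function $n_\alpha/\sys_{d-1}$ is a cover. Thus \eqref{eq:count} gives
\begin{equation}\label{eq:recursion}
 \sys_d\ge\frac{b_d}{[d]_q}\,\sys_{d-1}.
\end{equation}
Lemmas~\ref{lem:restrict} and~\ref{lem:matching} show that covers pass to quotients. If $w$ covers $h$, and $x,x'$ span $L$, then
\begin{equation}\label{eq:quotient}
 \Pi\longmapsto\frac{w(\Pi\setminus L)}{2q}
 \quad\text{is a cover of }\tau_h(x,x').
\end{equation}
Iterating this would lose a factor $q/2$ in density at every step. A count of pairs prevents the loss from accumulating.

\begin{proposition}[Size of a cover]\label{prop:cover}
For every $d\ge1$, we have $b_d\ge4q^{2d-5}$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:detect} and \eqref{eq:quotient} give $b_1\ge1$ and $b_2\ge2q$. Let $d\ge3$, and let $w$ cover $h\ne0$. We may assume $w\le1$.

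Fix any line $R$. By Lemma~\ref{lem:detect}, choose an active line $L$ meeting $R$, and a nonzero class $u=\tau_h(x,x')$ on $V/L$. Choose next a $u$-active line $M/L$ containing $(R+L)/L$, and a nonzero contraction $u'\in H(V/M)$ of $u$. The points of $V/M$ are the $5$-spaces $N\ge M$. Two applications of \eqref{eq:quotient} give
\[
 w(N\setminus M)+w(N'\setminus M)\ge4q^2
\]
for every $u'$-active pair $\{N,N'\}$.

For a plane $P\ge R$, let $E(P)$ be the sum of $w(y)w(y')$ over ordered pairs of distinct points of $P\setminus R$. With $n=w(P\setminus R)$, we have $E(P)\ge n^2-n\ge3n-4$. Each $N\setminus M$ is a disjoint union of $q^2$ sets $P\setminus R$. Let $E(N)$ be the sum of the corresponding values $E(P)$. On every $u'$-active pair,
\[
 E(N)+E(N')\ge3\cdot4q^2-8q^2=4q^2.
\]
Thus $E(N)/4q^2$ is a cover of $u'$, and
\begin{equation}\label{eq:energy}
 \sum_{P\ge R}E(P)\ge4q^2b_{d-2}.
\end{equation}

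Now choose $R$ uniformly. Distinct points $y,y'$ lie in a common set $P\setminus R$ exactly when $R$ meets their line in a single point different from both. This has probability
\[
 \frac{(q-1)([2d-1]_q-1)(q+1)}{[2d]_q[2d-1]_q}<q^{3-2d}.
\]
Averaging \eqref{eq:energy} and using induction gives
\[
 w(V)^2\ge4q^{2d-1}b_{d-2}\ge16q^{4d-10}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
Since $[d]_q<2q^{d-1}$, Proposition~\ref{prop:cover} and \eqref{eq:recursion} give $\sys_d\ge2q^{d-4}\sys_{d-1}$. Multiplying these inequalities proves the lower bound. The upper bound follows from Proposition~\ref{prop:quadric} and $\prod_{i\ge0}(1+2^{-i})<5$.
\end{proof}

\section{Reduction to dimension four}

\subsection{An inequality preserved by quotients}

For $h\ne0$, call a real function $g$ on points \emph{$h$-admissible} if $g(L\setminus x)\ge0$ for every active line $L$ and every $x\in L$. Negative values are allowed. Put
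\[
 m_h(g)=\min\{g(L):L\text{ is $h$-active}\}.
\]
Adding the inequalities on one line shows that $m_h(g)\ge0$.

\begin{definition}[The condition $P(q,p)$]\label{def:P}
Let $M=\F_q^4$ and $K=\F_p$. Condition $P(q,p)$ says that, for every nonzero $h\in H(M)$ and every $h$-admissible $g$:
\begin{enumerate}
\item[(i)] $g(M\setminus\Pi)\ge0$ for every plane $\Pi$;
\item[(ii)] $g(M)\ge(q+1)\,m_h(g)$.
\end{enumerate}
\end{definition}

\begin{proposition}[Propagation]\label{prop:propagate}
Assume $P(q,p)$. For every $d\ge1$, every nonzero $h\in H(V)$ and every $h$-admissible $g$,
\[
 g(V)\ge[d]_q\,m_h(g).
\]
\end{proposition}

\begin{proof}
The case $d=1$ is immediate. For $d\ge2$, choose an active line $L$ with $g(L)=m:=m_h(g)$, and a nonzero class $u=\tau_h(x,x')$ on $V/L$. Put $\overline g(\Pi)=g(\Pi\setminus L)$.

Let $M/L$ be $u$-active. Lemma~\ref{lem:restrict} supplies a nonzero $h'\in H(M)$ whose active lines are $h$-active. Thus $g|_M$ is $h'$-admissible, and $m_{h'}(g|_M)\ge m$. By (i), the sum of $\overline g$ over $M/L$ with any one point removed is nonnegative. By (ii) and the choice of $L$,
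\[
 \overline g(M/L)=g(M)-m\ge qm.
\]
Hence $\overline g$ is $u$-admissible and $m_u(\overline g)\ge qm$. Induction gives $g(V)\ge m+[d-1]_q\,qm=[d]_q\,m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction} for $q\ge3$]
Let $\alpha$ represent $h\ne0$, and put $g=n_\alpha/\sys_{d-1}-1/q$. By Lemma~\ref{lem:line} and \eqref{eq:pair}, this function is admissible, and $m_h(g)\ge2-(q+1)/q=(q-1)/q$. Therefore
\[
 \frac{[d]_q|\alpha|}{\sys_{d-1}}
 \ge\frac{[2d]_q}{q}+\frac{q-1}{q}[d]_q
 =[d]_q(1+q^{d-1}).
\]
Induction and Proposition~\ref{prop:quadric} finish the proof.
\end{proof}

\subsection{The binary case}

For the rest of the paper, $q=2$ and $K=\F_3$. By Lemma~\ref{lem:line}, all three pairs on an active line are active. Admissibility now means that $g$ has nonnegative sum on each active pair.

In the notation of Section~3.1, the three coefficients of a $1$-cycle on a line add up to zero. Their cyclic differences are therefore equal. It follows that $\kappa\ne0$ exactly when $L$ is active, and $f(U)\ne0$ exactly when $U$ is active. Moreover, $f$ and $\kappa$ are unchanged when the three planes through $L$ are permuted cyclically. So Lemma~\ref{lem:sums} applies to every point outside $L$.

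The grid in the next proof reflects the classical isomorphism $\operatorname{GL}_4(\F_2)\cong A_8$ \cite{Conwell}. We derive it directly.

\begin{proposition}[The base case]\label{prop:base}
Condition $P(2,3)$ holds.
\end{proposition}

\begin{proof}
Let $h\ne0$, let $g$ be admissible, and put $m=m_h(g)$. There is an active line by Lemma~\ref{lem:detect}. Lemma~\ref{lem:sums} then shows that every plane contains an active line. Apply Lemma~\ref{lem:matching} to this line and the other two planes through it. The eight points outside the given plane are partitioned into four active pairs, proving (i).

For (ii), fix an active line $L$. The sixteen lines skew to $L$ are the graphs of the $2\times2$ binary matrices. Two of them are skew exactly when their difference is invertible. Let $A$ be the subfield of order $4$ in the matrix ring, and let $B=A\sigma_0$ for an involution $\sigma_0$. The ring is $A\oplus B$, and its invertible elements are the nonzero elements of $A\cup B$. Thus the sixteen lines form a $4\times4$ grid. Two distinct cells are skew exactly when they share a row or a column.

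Each of the twelve points outside $L$ lies on four of these lines. Each of the twelve planes not containing $L$ contains four of them. These $24$ distinct sets consist of pairwise intersecting lines, so they are precisely the permutations of the grid. Two permutations differing by a transposition share two cells, whereas two points, or two planes, share at most one line. Hence the points form one parity class. We label them by the even permutations $\sigma$, written as $\sigma(1)\sigma(2)\sigma(3)\sigma(4)$. The line in cell $(i,j)$ consists of those with $\sigma(i)=j$.

By Lemma~\ref{lem:sums}, $f$ has sum $\kappa\ne0$ on every permutation. Comparing permutations that differ by a transposition gives
\[
 f(i,j)=r_i-c_j,\qquad \sum_ir_i\ne\sum_jc_j,
\]
for some $r_i,c_j\in\F_3$. Regard these values as colors. A cell is inactive exactly when its row and column have the same color.

If a whole row or column is active, its lines partition $M\setminus L$, and $g(M)\ge5m$. Otherwise the rows and columns use the same set of colors, with different multiplicities. Up to transposition, reordering and renaming colors, three patterns remain. In each, the first two rows have the same color, so we can keep the points labeled by even permutations.

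\emph{Case 1: rows $aaab$, columns $abbb$.}
The nine cells $U=(i,j)$ with $i\le3$ and $j\ge2$ are active. Each contains exactly one point $y_U$ with $\sigma(4)=1$. Such a point lies in three of these cells, and every other point outside $L$ lies in two. Hence
\[
 g(M\setminus L)=\frac13\sum_Ug(U)+\frac16\sum_Ug(U\setminus y_U)\ge3m.
\]

\emph{Case 2: rows $aabc$, columns $abbc$.}
The inactive cells are $(1,1)$, $(2,1)$, $(3,2)$, $(3,3)$ and $(4,4)$. The following weighted active lines and pairs cover each point outside $L$ with total weight one:
\[
\begin{array}{c|l|l}
\text{weight}&\text{lines}&\text{pairs}\\ \hline
1&\{1234,3241,4213\}&\{3124,3412\}\\
1/2&\{2143,2314,2431\}&\{1423,2431\},\ \{1423,2143\}\\
1/2&\{1342,2314,4321\}&\{4132,4321\},\ \{4132,1342\}
\end{array}
\]
The lines have total weight $2$, so $g(M\setminus L)\ge2m$ and $g(M)\ge3m$.

\emph{Case 3: rows $aaab$, columns $aabb$.}
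Every row has two active cells, and the columns have $1,1,3,3$. The third column consists of active lines $L_1,L_2,L_3$ and an inactive line $L'$. Together with $L$, they partition $M$. If the grid of some $L_i$ falls under an earlier case, we are done. Assume that all three grids fall under Case 3.

In the grid of $L_i$, the other four lines of the partition are pairwise skew, and three are active. They therefore fill a column of color $b$, with $L'$ in the row of color $b$. The cells meeting both $L$ and $L'$ lie in the other two rows and the other three columns. Exactly two of them are active. Both lie in the other column of color $b$, so they are skew.

Every line meeting $L$ and $L'$ has its third point on exactly one $L_i$. Let $n_i$ count the active ones meeting $L_i$. We have shown that $n_j+n_k=2$ for $j\ne k$. Hence $n_1=n_2=n_3=1$, and these three lines are pairwise skew. They partition $L\cup L'$ into three active pairs. Thus $g(M)\ge g(L_1)+g(L_2)+g(L_3)\ge3m$.
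\end{proof}

\section{The systole over $\F_2$}

A binary line does not contain two disjoint pairs, so the argument used for $q\ge3$ does not apply. Instead we pack cocycles, in the spirit of the usual distance bound from disjoint logical operators. The chains $\pi_x\alpha$ need not be cycles, so the induction must treat arbitrary chains.

\subsection{Packing cocycles}

Call the active pairs and active lines of a nonzero class its \emph{blocks}.

\begin{lemma}[Fractional partition]\label{lem:partition}
For $d\ge1$, there are nonnegative weights $\omega(B)$ on the blocks such that the blocks through each point have total weight $1$, and the lines have total weight $[d]_2$. The pairs then have total weight $[d]_2(2^{d-1}-1)$.
\end{lemma}

\begin{proof}
If no such weights exist, Farkas' lemma gives a function $g$ and a real number $m$ with $g(B)\ge0$ on active pairs, $g(L)\ge m$ on active lines, and $g(V)<[d]_2m$. This contradicts Propositions~\ref{prop:propagate} and~\ref{prop:base}. The last assertion follows by counting the $[d]_2(2^d+1)$ points.
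\end{proof}

\begin{theorem}[Cocycle packing]\label{thm:packing}
For every nonzero $h\in H(V)$, there is a measure $\nu$ of total mass $s_d$ on the cocycles that are nonzero on $h$, such that every chain $\beta\in C_d(V)$ satisfies
\[
 \nu\{\varphi:\varphi(\beta)\ne0\}\le|\beta|+\tfrac23|\partial\beta|.
\]
\end{theorem}

\begin{proof}
For $d=0$, take a single cocycle with mass one. Let $d\ge1$. On each active line $L$, the classes $\tau_h(x,x')$ agree up to sign. Let $\nu_L$ be a measure supplied by induction for this class.

Take $\omega$ from Lemma~\ref{lem:partition}. For each pair $B=\{x,x'\}$ on $L$ and each $\varphi$, give the cocycle $\varphi\circ(\pi_x-\pi_{x'})$ mass $\omega(B)\nu_L(\varphi)/[d]_2$. For each line $B=L$, do the same for each of its three pairs, with an additional factor $2/3$. These cocycles are nonzero on $h$. Their total mass is
\[
 \bigl((2^{d-1}-1)+2\bigr)s_{d-1}=s_d.
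\]

Fix $\beta$ and put $\zeta=\partial\beta$. For $x\in L$, write $a_x=\varphi(\pi_x\beta)$ and $A(L,x)=\nu_L\{\varphi:a_x\ne0\}$. Induction and Lemma~\ref{lem:comm} give
\begin{equation}\label{eq:A}
 A(L,x)\le|\pi_x\beta|+\tfrac23|\lambda\beta|+\tfrac23|\pi_x\zeta|
 \le n_\beta(x)+\tfrac23n_\zeta(x).
\end{equation}
For a pair, $a_x\ne a_{x'}$ forces one of the two values to be nonzero. For a line,
\[
 \tfrac23\,\#\bigl\{\{x,x'\}\subset L:a_x\ne a_{x'}\bigr\}
 \le\#\{x\in L:a_x\ne0\}+\tfrac13\,\mathbf 1\Bigl[\sum_{x\in L}a_x\ne0\Bigr].
\]
Indeed, both sides equal $4/3$ if exactly one value is nonzero, and the left side never exceeds $2$.

By Lemma~\ref{lem:comm}, $\sum_xa_x=\pm\varphi(\rho\zeta)$ and $\partial\rho\zeta=\pm\sum_x\pi_x\zeta$. Induction, applied to $\rho\zeta$, gives
\[
 \nu_L\Bigl\{\sum_xa_x\ne0\Bigr\}
 \le|\rho\zeta|+\tfrac23\sum_{x\in L}|\pi_x\zeta|\le|\zeta|.
\]
The last step holds because each member of $\zeta$ contributes to at most one term. Write $L_B$ for the line spanned by $B$. Adding over the blocks and using \eqref{eq:count},
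\begin{equation}\label{eq:total}
\begin{aligned}
 [d]_2\,\nu\{\varphi:\varphi(\beta)\ne0\}
 &\le\sum_B\omega(B)\sum_{x\in B}A(L_B,x)+\tfrac13[d]_2|\zeta|\\
 &\le[d]_2|\beta|+\bigl(\tfrac23[d-1]_2+\tfrac13[d]_2\bigr)|\zeta|.
\end{aligned}
\end{equation}
Since $2[d-1]_2\le[d]_2$, the theorem follows.
\end{proof}

If $\alpha$ represents $h$, every cocycle in this measure is nonzero on $\alpha$. Hence $|\alpha|\ge s_d$. Together with Proposition~\ref{prop:quadric}, this proves the formula in Theorem~\ref{thm:binary}.

\subsection{The extremal cycles}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:binary}]
Let $\alpha$ be a nontrivial cycle with $|\alpha|=s_d$. It suffices to show that its members are the generators of a hyperbolic quadric. The cycle equations and connectivity then determine the coefficients up to a scalar, over any $K$. For $d=1$, any two points form such a quadric. Let $d\ge2$ and argue by induction.

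For $\beta=\alpha$, equality holds throughout \eqref{eq:total}. Given a point $x$, choose a block of positive weight through it, spanning a line $L$. Equality holds in \eqref{eq:A}. Since $2/3<1$, no member of $\alpha$ contains $L$, and
\[
 A(L,x)=|\pi_x\alpha|=n_\alpha(x).
\]
Thus $\pi_x\alpha$ is a cycle. If it is a boundary, then $A(L,x)=0$. Otherwise $s_{d-1}\le|\pi_x\alpha|=A(L,x)\le s_{d-1}$. Consequently $n_\alpha$ takes only the values $0$ and $s_{d-1}$. By \eqref{eq:count}, the set $X$ of covered points satisfies
\begin{equation}\label{eq:X}
 |X|=[d]_2(2^{d-1}+1)=2^{2d-1}+2^{d-1}-1.
\end{equation}

Fix $x\in X$. By induction, the spaces $U/x$, for members $U$ through $x$, project bijectively onto the generators of a hyperbolic quadric $Q'$ in $V/L$. Each hyperplane of one of these spaces lies in another, by the cycle equations. Hence adjacent generators have lifts that agree on their intersection. The generators through a singular point are connected under adjacency. So the lifts define a section of $V/x\to V/L$ over the singular vectors, linear on every generator.

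This section extends linearly. Indeed, subtract the linear section that agrees with it on a hyperbolic basis $e_i,f_i$. The difference is additive on orthogonal singular vectors and vanishes on the basis. Every other nonzero singular vector $v$ is a sum of two orthogonal singular vectors with fewer nonzero coordinates. If exactly one of $e_i,f_i$ occurs in $v$ for some $i$, split it off. Otherwise $v=\sum_{i\in J}(e_i+f_i)$ with $|J|$ even, and we split off $e_i+f_j$ for distinct $i,j\in J$. The difference therefore vanishes identically.

It follows that all members through $x$ lie in a hyperplane $H_x$ of $V$ with $L\not\le H_x$. They cover $1+2|Q'|$ points, forming a union of lines through $x$. Let $L'\ni x$ be any of the $2^{2d-2}$ lines outside $H_x$. Under the isomorphisms $V/L'\cong H_x/x\cong V/L$, the cycle $\pi_{L',x}\alpha$ corresponds to $\pi_{L,x}\alpha$, so it is nontrivial. Since $\sum_{y\in L'}\pi_{L',y}\alpha$ is a boundary, $L'$ contains a second point of $X$. We have now found
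\[
 1+2[d-1]_2(2^{d-2}+1)+2^{2d-2}=|X|
\]
points of $X$, so there are no others.

Let $F:V\to\F_2$ be the indicator of the nonzero vectors outside $X$. The preceding description shows that, for every $x\in X$,
\[
 F(v+x)+F(v)=\mathbf 1[v\notin H_x],
\]
which is linear in $v$. By \eqref{eq:X}, the set $X$ spans $V$. Thus $F$ has degree at most two, and $F(0)=0$ makes it a quadratic form. It has $2^{2d-1}+2^{d-1}$ zeros, so it is nondegenerate and hyperbolic. Every member of $\alpha$ is a generator of this quadric. As $|\alpha|=s_d$, every generator occurs.
\end{proof}

\end{document}
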